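\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\DeclareMathOperator{\prob}{\mathbb P}
\DeclareMathOperator{\mean}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\X}{\mathbb X}

\title{On the Satisfiability Transition of\\ Random Quartets and Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $m$ random quartets on $n$ leaves, is there a tree that displays all of them? The answer is known to change from yes to no somewhere between $m=0.908n$ and $m=2.89n$, but it was not known whether the change is abrupt. We prove that it is, and that the scaling window has order exactly $\sqrt n$. The same holds for a class of constraints on trees and linear orders that includes cyclic ordering. We also classify all ordering and phylogenetic constraint satisfaction problems by the nature of their threshold: it is sharp if and only if every unicyclic instance is satisfiable. Finally, we place the threshold for quartets between $0.976n$ and $2.43n$. We do not prove that the critical density converges.
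\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
A quartet $ab|cd$ asks that, in a binary tree with labelled leaves, the path from $a$ to $b$ be disjoint from the path from $c$ to $d$. Assembling quartets into one tree is a basic task in phylogenetics, and deciding whether it can be done is NP-complete~\cite{Steel}. It belongs to the family of phylogenetic constraint satisfaction problems~\cite{CM}, which also contains ordering problems such as betweenness and cyclic ordering.

For random $k$-SAT, the passage from satisfiable to unsatisfiable is now well understood. Friedgut~\cite{Friedgut} proved that it is sharp, and Wilson~\cite{Wilson} that it takes at least of the order of $\sqrt n$ clauses. Recently, Carenini~\cite{Carenini} bounded the window by $O(n^{1/2+1/k})$ and deduced that the critical density converges. The number of clauses at which the formula becomes unsatisfiable was then shown to have variance $\Theta(n)$ for $k\geq3$~\cite{OpenAI}.

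Much less is known for orders and trees. Goerdt~\cite{Goerdt09} used Friedgut's criterion to obtain sharp thresholds for betweenness and cyclic ordering, that is, windows of width $o(n)$; see also~\cite{Goerdt10}. Random quartets were considered by Alon, Snir and Yuster~\cite{ASY}. The closest work to ours is that of Arvanitakis, Chatziafratis, Luo and Makarychev~\cite{ACLM}. They found the exact threshold for rooted triplets, by analysing a polynomial-time decision algorithm, and describe it as the first sharp threshold for a natural problem on trees. For $m$ random quartets on $n$ leaves, they proved satisfiability with high probability (w.h.p.) when $m/n<0.908$ and unsatisfiability when $m/n>2.89$. This leaves open whether quartets have a sharp threshold.

\subsection{Main result}
By a \emph{tree on} a finite set $V$ we mean a rooted tree in which each internal node has a left and a right child, and whose leaves are labelled bijectively by $V$. A tree induces a tree on each non-empty set of its leaves. A \emph{predicate} of arity $k\geq2$ is a non-empty set $R$ of trees on $[k]\coloneqq\{1,\dots,k\}$. A \emph{constraint} is a tuple $C=(v_1,\dots,v_k)$ of distinct labels. A tree satisfies $C$ if the tree induced on these labels lies in $R$ once each $v_i$ is renamed $i$. Ordering problems are those for which membership in $R$ depends only on the left-to-right order of the leaves.

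An \emph{instance} $\varphi$ is a finite multiset of constraints, and $\varphi\in\SAT$ means that some tree satisfies all of them. We call $R$ \emph{non-trivial} if there is an unsatisfiable instance. Let $C_1,C_2,\dots$ be independent uniform constraints with labels in $[n]$, and put
\[
\varphi_m\coloneqq C_1+\dots+C_m,\qquad H_n\coloneqq\min\{m\colon\varphi_m\notin\SAT\},\qquad h_n\coloneqq\mean[H_n].
\]
We say that $R$ has a \emph{sharp threshold} if $H_n/m_n\to1$ in probability for some deterministic sequence $(m_n)$.

\begin{definition}[Flexible predicates]
A pair $\{i,j\}\subseteq[k]$ is \emph{free} if every tree on $[k]\setminus\{j\}$ can be turned into a member of $R$ by replacing the leaf $i$ with one of the two trees on $\{i,j\}$. The predicate is \emph{flexible} if it has two disjoint free pairs, or three free pairs forming a triangle.
\end{definition}

\begin{example}
The quartet $12|34$ holds as soon as $1,2$ are siblings, and also as soon as $3,4$ are siblings, so the quartet predicate is flexible. All three pairs are free for cyclic ordering (the leaves appear as $123$, $231$ or $312$) and for non-betweenness ($2$ is not between $1$ and $3$). Betweenness has only the free pairs $\{1,2\}$ and $\{2,3\}$, and is not flexible.
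\end{example}

\begin{theorem}
\label{thm:window}
Let $R$ be the quartet predicate, or any other non-trivial flexible predicate. There are constants $c,c'>0$ such that the following hold for all large $n$.
\begin{enumerate}[label=(\roman*)]
\item $cn\leq h_n\leq c'n$ and $cn\leq\Var(H_n)\leq c'n$.
\item $\prob(H_n\geq h_n+t)\leq c'e^{-ct^2/n}$ for $0\leq t\leq n$.
\item $\prob(H_n=m)\leq c'/\sqrt n$ for every $m$.
\end{enumerate}
In particular, $R$ has a sharp threshold, and for $m=m(n)$,
\[
\lim_{n\to\infty}\prob(\varphi_m\in\SAT)=
\begin{cases}
1,&\text{if $(m-h_n)/\sqrt n\to-\infty$},\\
0,&\text{if $(m-h_n)/\sqrt n\to+\infty$}.
\end{cases}
\]
\end{theorem}

By (iii), adding $o(\sqrt n)$ constraints changes the probability of satisfiability by $o(1)$, so the scale $\sqrt n$ cannot be improved. Part (ii) shows that the threshold does not move if we tolerate $o(n)$ violated constraints.

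\begin{corollary}
\label{cor:robust}
Let $R$ be as in Theorem~\ref{thm:window}. For every $\epsilon>0$ there is a $\delta>0$ such that, if $m\geq h_n+\epsilon n$, then w.h.p.\ every tree violates more than $\delta n$ constraints of $\varphi_m$.
\end{corollary}
\begin{proof}
We may take $\delta<\epsilon\leq1$ and $m=\lceil h_n+\epsilon n\rceil$. Put $s\coloneqq\lfloor\delta n\rfloor$. Some $m-s$ of the constraints are simultaneously satisfiable with probability at most $\binom ms c'e^{-c(\epsilon-\delta)^2n}$. Since $m=O(n)$, this tends to $0$ when $\delta$ is small.
\end{proof}

\subsection{General predicates}
Not every predicate has a sharp threshold. For ``$1$ is to the left of $2$'', a short directed cycle is unsatisfiable and appears with positive probability at every positive density. Our second result says that obstructions of this kind are the only ones.

The \emph{incidence graph} of an instance joins each constraint to its $k$ labels. An instance is \emph{acyclic} if this graph is a forest, and \emph{unicyclic} if it is connected and has exactly one cycle.

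\begin{theorem}
\label{thm:general}
A non-trivial predicate has a sharp threshold if and only if all of its unicyclic instances are satisfiable.
\end{theorem}

This extends the sharpness statements of~\cite{Goerdt09,ACLM} from particular predicates to every ordering and phylogenetic predicate.

\subsection{The location of the threshold}
For quartets we also improve both of the bounds in~\cite{ACLM}.

\begin{theorem}
\label{thm:location}
For the quartet predicate,
\[
0.976\leq\liminf_{n\to\infty}\frac{h_n}{n}\leq\limsup_{n\to\infty}\frac{h_n}{n}\leq2.43.
\]
\end{theorem}

\begin{remark}
We do not prove that $h_n/n$ converges. For random $k$-SAT, convergence follows from concentration together with an interpolation argument (see~\cite{Gamarnik}), which relies on a convexity property of clauses. Quartets lack this property: an edge that separates a fraction $p$ of the leaves from the rest contradicts a random quartet with probability about $4p^2(1-p)^2$, which is not convex in $p$.
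\end{remark}

\subsection{Structure}
Section~\ref{sec:sketch} outlines the argument for Theorem~\ref{thm:window}. Section~\ref{sec:prelim} introduces the merging of labels and the continuous-time model, and states the results that we quote. Section~\ref{sec:proof} begins with three lemmas and then proves the three theorems in order.

\section{Sketch of proof}
\label{sec:sketch}
We describe the upper bound on the variance for quartets, ignoring small error terms. As in the work on $k$-SAT in~\cite{OpenAI}, presented in~\cite{Gamarnik}, we bound the variance by measuring how much earlier the instance becomes unsatisfiable when one extra constraint is inserted. Let $\Gamma(y)$ be the probability that it does so at least $y$ steps earlier. It suffices to show that $\int y\,\Gamma(y)\,dy$ is bounded. For $k$-SAT one studies $\Gamma$ through frozen variables, but a leaf of a tree has no value at which it could be frozen. We work with pairs of labels instead.

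Let $\varphi$ be the instance $y$ steps before it becomes unsatisfiable. Let $q$ be the fraction of quartets whose addition makes $\varphi$ unsatisfiable, so that $\Gamma(y)\leq\mean[q]$. Let $p$ be the fraction of pairs $\{a,b\}$ such that $\varphi$ becomes unsatisfiable when $a$ and $b$ are merged into one label. We use three facts.
\begin{enumerate}
\item The process survives for $y$ more steps, so $q$ is unlikely to be much larger than $1/y$. This waiting-time observation also comes from~\cite{OpenAI,Gamarnik}.
\item If $a$ and $b$ can be merged, then some solution has them as siblings, and this solution satisfies $ab|cd$. The same goes for $c$ and $d$. Hence $q\lesssim p^2$.
\item A merged label looks like an ordinary label of twice the usual degree. Restoring its constraints one at a time, we find one that accounts for a good share of the effect of merging. If at most $d$ constraints are involved, this gives $\mean[p]\lesssim2^d\,\Gamma(y/d)$.
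\end{enumerate}
The third step is a local modification argument in the spirit of Aizenman and Grimmett~\cite{AG}. The first two facts make $q$ smaller than $p$ by a power of $y$. Taking $d$ to be a small multiple of $\log y$, we obtain
\[
\Gamma(y)\lesssim y^{-1/8}\,\Gamma(y/d)+y^{-3}+n^{-2},
\]
and this recursion forces $\Gamma(y)\lesssim y^{-3}+n^{-2}$. The argument survives an exponential change of measure, which yields the Gaussian tail. The third fact holds for every predicate and for any bounded set of labels. Together with Bourgain's theorem, it gives Theorem~\ref{thm:general}.

\section{Preliminaries}
\label{sec:prelim}
Throughout, $R$ is a fixed non-trivial predicate and $n$ is large. Implicit constants depend only on $R$ unless stated otherwise. We write $\Omega$ for the set of constraints with labels in $[n]$. It has $(n)_k\coloneqq n(n-1)\cdots(n-k+1)$ elements.

\subsection{Merging labels}
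Let $B\subseteq[n]$ and $w\in B$, and let $\varphi$ be an instance in which no constraint contains two labels from $B$. We obtain $\varphi/B$ from $\varphi$ by renaming every label in $B$ as $w$.

Suppose that a tree $T$ on $([n]\setminus B)\cup\{w\}$ satisfies $\varphi/B$, and replace its leaf $w$ with an arbitrary tree $S$ on $B$. On a set of leaves containing at most one element of $B$, the new tree induces the same tree as $T$ does, up to the renaming. So the new tree satisfies $\varphi$, and we may still choose $S$. For an instance $\psi$ with all its labels in $B$, this gives
\begin{equation}
\label{eq:mergeset}
\varphi/B\in\SAT\ \text{ and }\ \psi\in\SAT\quad\Longrightarrow\quad\varphi+\psi\in\SAT.
\end{equation}
If $C=(v_1,\dots,v_k)$ and $\{i,j\}$ is free, we call $\{v_i,v_j\}$ a \emph{free pair of} $C$. When $B$ is such a pair, one of the two choices of $S$ satisfies $C$, so
\begin{equation}
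\label{eq:mergepair}
\varphi/B\in\SAT\quad\Longrightarrow\quad\varphi+C\in\SAT.
\end{equation}

By~\eqref{eq:mergeset}, the union of two satisfiable instances with at most one common label is satisfiable. By induction, every acyclic instance is satisfiable.

\subsection{Continuous time}
Let the constraints $C_1,C_2,\dots$ arrive at the jump times of an independent Poisson process of rate $1$. The pairs (constraint, arrival time) form a Poisson process $\Pi$ on $\Omega\times[0,\infty)$. Its intensity $\mu$ is the product of the uniform distribution and Lebesgue measure. For any configuration $\eta$ of such points, $\eta_t$ denotes the instance formed by the points with time at most $t$. The time $\tau_\infty\coloneqq\inf\{t\colon\Pi_t\notin\SAT\}$ is a sum of $H_n$ independent standard exponential variables, so
\begin{equation}
\label{eq:transfer}
\mean[\tau_\infty]=h_n,\qquad\Var(\tau_\infty)=\Var(H_n)+h_n,\qquad\mean[(\tau_\infty-H_n)^2]=h_n.
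\end{equation}

Put $M\coloneqq Kn$, where $K$ is the constant of Lemma~\ref{lem:linear} below. Let $\X\coloneqq\Omega\times[0,M]$, and from now on let $\eta$ be the restriction of $\Pi$ to $\X$. A function $f$ of configurations on $\X$ is \emph{decreasing} if
\[
D_zf\coloneqq f(\eta)-f(\eta+\delta_z)\geq0
\]
for every configuration and every $z\in\X$. It is \emph{symmetric} if it is invariant under permutations of $[n]$. Our main example is $\tau=\tau(\eta)\coloneqq\min\{\tau_\infty,M\}$.

\subsection{Quoted results}
Let $f$ be bounded and decreasing. The Poincar\'e inequality (Theorem~18.7 in~\cite{LP}) states that
\begin{equation}
\label{eq:poincare}
\Var(f)\leq\int_\X\mean[(D_zf)^2]\,\mu(dz).
\end{equation}
Wu's inequality (Corollary~2.3 in~\cite{Wu}) states that
\begin{equation}
\label{eq:wu}
\mean[fe^f]-\mean[e^f]\log\mean[e^f]\leq\int_\X\mean\bigl[e^f\,g(D_zf)\bigr]\,\mu(dz),
\end{equation}
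where $g(x)\coloneqq1-(1+x)e^{-x}$. Note that $g(x)\leq\min\{x,1\}^2$ for $x\geq0$. The Harris--FKG inequality (Theorem~20.4 in~\cite{LP}) states that a bounded increasing function of $\eta$ and a bounded decreasing one have non-positive covariance.

For Theorem~\ref{thm:general} we need Bourgain's theorem from the appendix of~\cite{Friedgut}, in the form given in Section~2 of~\cite{FHPS}.

\begin{theorem}[Bourgain]
\label{thm:bourgain}
For all $A,\epsilon>0$ there are $\delta,L>0$ with the following property. Let $X$ contain each element of a finite set independently with probability $p=o(1)$. Let $\mathcal A$ be an increasing family with $\epsilon<\prob(X\in\mathcal A)<1-\epsilon$ and $p\frac{d}{dp}\prob(X\in\mathcal A)\leq A$. Then there is a family $\mathcal B$ of sets of size at most $L$ such that $X$ contains a member of $\mathcal B$ with probability greater than $\delta$, and
\[
\prob(X\cup\psi\in\mathcal A)>\prob(X\in\mathcal A)+\delta\quad\text{for every }\psi\in\mathcal B.
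\]
\end{theorem}

For Theorem~\ref{thm:location} we need the following part of the main result of~\cite{BK}.

\begin{theorem}[Bohman and Kim]
\label{thm:bk}
There is a constant $\lambda_\ast=0.9767\ldots$ with the following property. Given $\lambda<\lambda_\ast$ and $\lfloor\lambda n\rfloor$ independent uniform pairs of edges of the complete graph on $[n]$, w.h.p.\ one can select an edge from each pair so that all components of the resulting graph have $o(n)$ vertices.
\end{theorem}

\section{The proof}
\label{sec:proof}

\subsection{Lemmas}
We first check that the transition happens after linearly many constraints.

\begin{lemma}
\label{lem:linear}
Put $a\coloneqq1/(2k^2)$. Then $\prob(H_n>an)\geq7/8$. Moreover, there are constants $b>0$ and $K\geq1$ such that
\[
\prob(H_n>m)\leq e^{-bm/2}\quad\text{and}\quad\prob(\tau_\infty>t)\leq e^{-bt/2}
\]
for all integers $m\geq Kn$ and all reals $t\geq Kn$. In particular, $h_n=\Theta(n)$.
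\end{lemma}
\begin{proof}
For $m=\lfloor an\rfloor$, the expected number of cycles in the incidence graph of $\varphi_m$ is at most
\[
\sum_{\ell\geq2}\frac{1}{2\ell}\biggl(\frac{k(k-1)m}{n-1}\biggr)^\ell\leq\frac14\sum_{\ell\geq2}2^{-\ell}=\frac18.
\]
Acyclic instances are satisfiable, so the first claim follows.

Next, fix an unsatisfiable instance $\psi$ with labels in $[r]$, and let $T$ be any tree on $[n]$. We construct leaf sets of subtrees $[n]=U_0\supseteq U_1\supseteq\dots\supseteq U_r$. Starting at the root of the subtree on $U_{i-1}$, move repeatedly to the child with more leaves below it. Stop at the first node with at most $\frac23|U_{i-1}|$ leaves below it, and let $U_i$ be the set of these leaves. Then $|U_i|\geq\frac13|U_{i-1}|$. Each leaf of $U_{i-1}\setminus U_i$ lies either to the left or to the right of all of $U_i$. Let $V_i$ be the larger of these two groups, so that $|V_i|\geq n/(2\cdot3^r)$.

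Choose $v_i\in V_i$ for each $i$. For $i<r$, in the tree induced on $v_i,\dots,v_r$, the leaf $v_i$ is a child of the root, on a side determined by $V_i$. So all choices of $v_1,\dots,v_r$ induce the same tree on $[r]$. That tree violates some constraint $(i_1,\dots,i_k)$ of $\psi$, and therefore $T$ violates every constraint in the box $V_{i_1}\times\dots\times V_{i_k}$.

Thus a satisfiable instance avoids some box with disjoint sides that contains at least a fraction $b\coloneqq(2\cdot3^r)^{-k}$ of $\Omega$. There are at most $(k+1)^n$ such boxes. The two probabilities are therefore at most $(k+1)^ne^{-bm}$ and $(k+1)^ne^{-bt}$, and we choose $K\geq1$ with $e^{bK/2}\geq k+1$.
\end{proof}

The next lemma compares merging a set of labels with adding one constraint. It holds for every predicate. Let $\mathcal E(B,d)$ be the event that at most $d$ points of $\eta$ contain a label from $B$ and that no point contains two. On this event $\eta/B$ is defined by renaming labels and keeping arrival times.

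\begin{lemma}
\label{lem:merge}
Let $f$ be bounded, decreasing and symmetric, and let $\theta\geq0$. Let $\prob_\theta$ have density $e^{\theta f}/\mean[e^{\theta f}]$ with respect to $\prob$, and define
\[
\Gamma(y)\coloneqq\frac1n\int_\X\prob_\theta(D_zf\geq y)\,\mu(dz),\qquad(y>0).
\]
If $|B|=r\geq2$, $d\in\mathbb N$ and $\theta y\leq1$, then
\[
\prob_\theta\bigl(\mathcal E(B,d),\ f(\eta)-f(\eta/B)\geq y\bigr)\leq A_r\,r^d\,\Gamma(y/d),
\]
where $A_r\coloneqq2k\,e^{1+(r+1)kK}$.
\end{lemma}
\begin{proof}
Let $\X_0$ be the set of points of $\X$ with no label in $B$. For $v\in B$, let $\X_v$ be the set of points whose only label in $B$ is $v$. With $w$ the label that is kept in $\eta/B$, we have
\[
\kappa\coloneqq\mu(\X_w)\leq kK\quad\text{and}\quad\mu(\X\setminus\X_0)\leq rkK.
\]
Let $\eta^{(0)}$ be the restriction of $\eta$ to $\X_0$. Given $z_1,z_2,\ldots\in\X_w$, write $\eta^{(\ell)}\coloneqq\eta^{(0)}+\delta_{z_1}+\dots+\delta_{z_\ell}$.

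After renaming, the points of $\eta$ in $\bigcup_{v\in B}\X_v$ form a Poisson process on $\X_w$ with intensity $r\mu$, independent of $\eta^{(0)}$. On $\mathcal E(B,d)$ this process has at most $d$ points, and together with $\eta^{(0)}$ it makes up $\eta/B$. Since $f(\eta)\leq f(\eta^{(0)})$, we get
\begin{align*}
Z&\coloneqq\mean\bigl[e^{\theta f(\eta)};\ \mathcal E(B,d),\ f(\eta)-f(\eta/B)\geq y\bigr]\\
&\leq\sum_{j=1}^d\frac{r^j}{j!}\int_{\X_w^j}\mean\bigl[e^{\theta f(\eta^{(0)})};\ f(\eta^{(0)})-f(\eta^{(j)})\geq y\bigr]\,d\mu^j.
\end{align*}
If $f(\eta^{(0)})-f(\eta^{(j)})\geq y$ and $j\leq d$, then there is a first $\ell<j$ with $f(\eta^{(\ell)})-f(\eta^{(\ell+1)})\geq y/d$. For this $\ell$ we have $f(\eta^{(0)})\leq f(\eta^{(\ell)})+y$, and hence $e^{\theta f(\eta^{(0)})}\leq e\cdot e^{\theta f(\eta^{(\ell)})}$. It follows that
\begin{equation}
\label{eq:Z}
Z\leq e\sum_{j=1}^d\frac{r^j}{j!}\sum_{\ell=0}^{j-1}\kappa^{j-\ell-1}I_\ell,
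\end{equation}
where
\[
I_\ell\coloneqq\int_{\X_w^{\ell+1}}\mean\bigl[e^{\theta f(\eta^{(\ell)})};\ f(\eta^{(\ell)})-f(\eta^{(\ell+1)})\geq y/d\bigr]\,d\mu^{\ell+1}.
\]

Now consider the original process on the event that it has exactly $\ell$ points outside $\X_0$, all of them in $\X_w$. Restricting to this event gives the first inequality in
\[
\frac{e^{-rkK}}{\ell!}I_\ell\leq\int_{\X_w}\mean\bigl[e^{\theta f};\ D_zf\geq y/d\bigr]\,\mu(dz)\leq k\,\Gamma(y/d)\mean[e^{\theta f}].
\]
The second holds by symmetry, because the points containing $w$ carry a fraction $k/n$ of the integral over $\X$. Insert this into~\eqref{eq:Z}. Since $\ell!/j!\leq1/(j-\ell-1)!$, we have $\sum_{\ell<j}\kappa^{j-\ell-1}\ell!/j!\leq e^{\kappa}$. Also $\sum_{j\leq d}r^j\leq2r^d$. Therefore $Z\leq A_rr^d\,\Gamma(y/d)\mean[e^{\theta f}]$.
\end{proof}

Our last lemma is the only place where flexibility enters.

\begin{lemma}
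\label{lem:count}
If $R$ is flexible, then there is a constant $c_0\geq1$ with the following property. Let $G_0$ and $G_1$ be graphs on $[n]$, where $G_1$ has $p\binom n2$ edges. Then the fraction of constraints in $\Omega$ all of whose free pairs are edges of $G_0\cup G_1$ is at most
\[
c_0p^{3/2}+\frac{c_0}{n^3}\sum_{v\in[n]}\deg_{G_0}(v)^3.
\]
\end{lemma}
\begin{proof}
Let $e_i$ be the number of edges of $G_i$, let $\Delta$ be the maximum degree of $G_0$, and put $\Sigma\coloneqq\sum_v\deg_{G_0}(v)^3$.

If there are two disjoint free pairs, the fraction is $O((e_0^2+e_1^2)/n^4)$. Here $e_1^2/n^4\leq p^{3/2}$, and $e_0^2\leq n\Sigma$ by the Cauchy--Schwarz inequality.

If three free pairs form a triangle, the fraction is $O(N/n^3)$, where $N$ is the number of triangles in $G_0\cup G_1$. At most $(2e_1)^{3/2}$ of them lie in $G_1$, and at most $\Sigma$ have two or more edges in $G_0$. Each remaining triangle is determined by an edge of $G_1$ and an adjacent edge of $G_0$, so their number is at most $2e_1\Delta\leq2e_1^{3/2}+2\Delta^3$. Hence $N=O(e_1^{3/2}+\Sigma)$.
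\end{proof}

\subsection{The effect of one constraint}
In this subsection and the next two, $R$ is flexible. We use the notation of Lemma~\ref{lem:merge} with $f=\tau$, and write $\mean_\theta$ for expectation under $\prob_\theta$. Put $Y\coloneqq\min\{M,1/\theta\}$, with $Y=M$ when $\theta=0$.

\begin{lemma}
\label{lem:tail}
Uniformly in $\theta\geq0$ and $0<y\leq Y$, we have $\Gamma(y)=O(y^{-3}+n^{-2})$.
\end{lemma}
\begin{proof}
We always have $\Gamma(y)\leq\mu(\X)/n=K$. Let $y_0$ be a large constant, suppose that $y_0\leq y\leq Y$, and put
\[
\rho\coloneqq y^{-3/4},\qquad d\coloneqq\bigl\lfloor\tfrac18\log_2y\bigr\rfloor.
\]
For an instance $\varphi$, let $q(\varphi)$ be the fraction of $C\in\Omega$ with $\varphi+C\notin\SAT$. Thus $q(\varphi)=1$ if $\varphi\notin\SAT$. Define $Q\coloneqq q(\eta_{\tau-y})$ if $\tau\geq y$, and $Q\coloneqq0$ otherwise.

Suppose that $z=(C,t)$ satisfies $D_z\tau\geq y$. Then $0\leq\tau(\eta+\delta_z)\leq\tau-y<M$, so $\eta_{\tau-y}+C\notin\SAT$. Consequently,
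\begin{equation}
\label{eq:split}
\Gamma(y)\leq K\mean_\theta[Q]\leq K\prob_\theta(Q\geq\rho)+K\mean_\theta[\min\{Q,\rho\}].
\end{equation}

We start with the first term. Consider the stopping time $\sigma\coloneqq\inf\{t\colon q(\Pi_t)\geq\rho\}$. We have $\sigma\leq\tau_\infty$, so $\min\{\sigma,M\}\leq\tau$. Let $W$ be the time from $\sigma$ until the next arrival of a constraint $C$ with $\Pi_\sigma+C\notin\SAT$. Then $\tau\leq\sigma+W$, and given the process up to time $\sigma$, the variable $W$ is exponential with some rate $s\geq\rho$. Since $\theta\leq1/y\leq\rho/2$, the conditional expectation of $e^{\theta W}1_{\{W\geq y\}}$ is
\[
\frac{s}{s-\theta}\,e^{-(s-\theta)y}\leq2e^{-\rho y/2}.
\]
On $\{Q\geq\rho\}$ we have $\sigma\leq\tau-y$, and hence $\sigma<M$ and $W\geq y$. Therefore
\[
\mean[e^{\theta\tau};\ Q\geq\rho]\leq\mean\bigl[e^{\theta\min\{\sigma,M\}}e^{\theta W};\ W\geq y\bigr]\leq2e^{-\rho y/2}\mean[e^{\theta\tau}],
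\]
which gives
\begin{equation}
\label{eq:largeQ}
\prob_\theta(Q\geq\rho)\leq2\exp\bigl(-\tfrac12y^{1/4}\bigr)\leq y^{-3}.
\end{equation}

For the second term of~\eqref{eq:split}, let $G_0$ join two labels if they occur together in a point of $\eta$. Let $G_1$ consist of the pairs $B$ for which one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item more than $d$ points of $\eta$ contain a label from $B$;
\item $\mathcal E(B,d)$ occurs and $\tau(\eta)-\tau(\eta/B)\geq y$.
\end{enumerate}
Suppose that $\tau\geq y$ and $\eta_{\tau-y}+C\notin\SAT$. Let $B$ be a free pair of $C$ that is not an edge of $G_0$. By~\eqref{eq:mergepair}, the instance $\eta_{\tau-y}/B$ is unsatisfiable, so $\tau(\eta/B)\leq\tau(\eta)-y$. Hence (a) or (b) holds, and $B$ is an edge of $G_1$. With $p$ the edge density of $G_1$, Lemma~\ref{lem:count} now gives
\[
Q\leq c_0p^{3/2}+\xi,\qquad\text{where}\quad\xi\coloneqq\frac{c_0}{n^3}\sum_v\deg_{G_0}(v)^3.
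\]
Using $\min\{x,\rho\}\leq x^{2/3}\rho^{1/3}$, we conclude that
\begin{equation}
\label{eq:smallQ}
\min\{Q,\rho\}\leq c_0\,y^{-1/4}p+\xi.
\end{equation}

The variable $\xi$ and the event (a) are increasing in $\eta$, while $e^{\theta\tau}$ is decreasing. By the Harris--FKG inequality, we may bound both under $\prob$ instead of $\prob_\theta$. The degree of a label in $G_0$ is at most $k$ times a Poisson variable of mean $kK$, so $\mean_\theta[\xi]=O(n^{-2})$. The event (a) has probability at most $(2kK)^{d+1}/(d+1)!$, which is at most $y^{-3}$ when $y_0$ is large. Lemma~\ref{lem:merge} applies to (b), since $\theta y\leq1$. As $2^d\leq y^{1/8}$, we obtain
\begin{equation}
\label{eq:meanp}
\mean_\theta[p]\leq y^{-3}+A_2\,y^{1/8}\,\Gamma(y/d).
\end{equation}

Combining \eqref{eq:split}--\eqref{eq:meanp}, we find a constant $c_1$, independent of $y_0$, such that
\begin{equation}
\label{eq:recursion}
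\Gamma(y)\leq c_1(y^{-3}+n^{-2})+c_1y^{-1/8}\,\Gamma(y/d),\qquad(y_0\leq y\leq Y).
\end{equation}
Take $y_0$ so large that also $c_1d^3y^{-1/8}\leq1/2$ for all $y\geq y_0$, and let
\[
S\coloneqq\sup_{0<y\leq Y}\frac{\Gamma(y)}{y^{-3}+n^{-2}}\leq Kn^2<\infty.
\]
For $y<y_0$ the ratio is at most $Ky_0^3$. For $y\geq y_0$ we insert $\Gamma(y/d)\leq Sd^3(y^{-3}+n^{-2})$ into~\eqref{eq:recursion}, and the ratio is at most $c_1+S/2$. Thus $S\leq\max\{Ky_0^3,2c_1\}$.
\end{proof}

\subsection{Upper bound}
We now prove the upper bound on the variance in Theorem~\ref{thm:window}, together with part (ii). Use $\Gamma\leq K$ on $(0,1]$, Lemma~\ref{lem:tail} elsewhere, and $Y\leq Kn$. This gives a constant $c_2$ such that, for all $\theta\geq0$,
\begin{equation}
\label{eq:energy}
\int_\X\mean_\theta\bigl[\min\{D_z\tau,Y\}^2\bigr]\,\mu(dz)=n\int_0^Y2y\,\Gamma(y)\,dy\leq c_2n.
\end{equation}
Note that $D_z\tau\leq M$. Taking $\theta=0$ and applying~\eqref{eq:poincare}, we get $\Var(\tau)\leq c_2n$. Lemma~\ref{lem:linear} gives $\mean[(\tau_\infty-\tau)^2]=o(1)$, so by~\eqref{eq:transfer},
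\[
\Var(H_n)\leq\Var(\tau_\infty)=O(n).
\]

For the tail we use Herbst's argument. Put $\Lambda(\theta)\coloneqq\log\mean[e^{\theta\tau}]$. Applying~\eqref{eq:wu} to $\theta\tau$ and then~\eqref{eq:energy}, we find that
\[
\theta\Lambda'(\theta)-\Lambda(\theta)\leq c_2n\theta^2,\qquad(\theta>0).
\]
So $\Lambda(\theta)/\theta$ has derivative at most $c_2n$, and it tends to $\mean[\tau]$ as $\theta\to0$. Hence $\Lambda(\theta)\leq\theta\mean[\tau]+c_2n\theta^2$. Since $\mean[\tau]\leq h_n$, Markov's inequality and Lemma~\ref{lem:linear} yield
\begin{equation}
\label{eq:tautail}
\prob(\tau_\infty\geq h_n+t)\leq e^{-t^2/(4c_2n)}+e^{-bKn/2},\qquad(t\geq0).
\end{equation}
Let $m\coloneqq\lceil h_n+t\rceil$. The $m$th arrival time is independent of $H_n$. By the central limit theorem, it is at least $m$ with probability at least $1/3$. If this happens and $H_n\geq m$, then $\tau_\infty\geq m$. Thus $\prob(H_n\geq h_n+t)\leq3\prob(\tau_\infty\geq h_n+t)$, and (ii) follows from~\eqref{eq:tautail}.

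\subsection{Lower bound}
It remains to prove part (iii) of Theorem~\ref{thm:window}. It implies that $|H_n-h_n|\geq\sqrt n/(8c')$ with probability at least $1/2$, and hence the lower bound on the variance. Following Wilson~\cite{Wilson}, we exploit the fluctuations in the number of constraints that cannot affect satisfiability.

By Lemma~\ref{lem:linear} we have $h_n\geq\frac78an$, so Chebyshev's inequality gives $\prob(H_n\leq an/2+1)=O(1/n)$. The same lemma deals with values above $Kn+1$. It is therefore enough to bound $\prob(H_n=m+1)$ for $an/2\leq m\leq Kn$.

Call a constraint of $\varphi_{m+1}$ \emph{isolated} if it shares no label with the others, and let $J$ be the number of isolated constraints. Let $N$ be the number of labels that do not occur in $\varphi_m$, and put $J'\coloneqq(m+1)(N)_k/(n)_k$. Given $\varphi_m$, the constraint $C_{m+1}$ is isolated with probability $J'/(m+1)$, and in that case it does not affect satisfiability. By exchangeability,
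\[
\mean[J;\ \varphi_{m+1}\in\SAT]=\mean[J';\ \varphi_m\in\SAT],
\]
and likewise
\[
\nu\coloneqq\mean[J]=\mean[J']=(m+1)\biggl(\frac{(n-k)_k}{(n)_k}\biggr)^m=\Theta(n).
\]
Changing one constraint changes $J$ and $J'$ by $O(1)$, so both have variance $O(n)$ by the Efron--Stein inequality. Therefore
\[
\nu\prob(H_n=m+1)=\mean[J-\nu;\ \varphi_{m+1}\in\SAT]-\mean[J'-\nu;\ \varphi_m\in\SAT]=O(\sqrt n).
\]
Dividing by $\nu$ proves (iii), and with it Theorem~\ref{thm:window}.

\subsection{Sharp thresholds for general predicates}
We turn to Theorem~\ref{thm:general}, so $R$ need no longer be flexible.

Suppose first that $\psi$ is an unsatisfiable unicyclic instance with $s$ constraints. It has $(k-1)s$ labels, and any $s'$ of its constraints involve at least $(k-1)s'$ labels. Let $m\coloneqq\lfloor an/2\rfloor$, and let $Z$ count the embeddings of $\psi$ into $\varphi_m$. An embedding consists of an injection of the labels into $[n]$ and a matching injection of the constraints into $[m]$. Then
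\[
\mean[Z]=\frac{(n)_{(k-1)s}\,(m)_s}{((n)_k)^s}=\Theta(1).
\]
Two embeddings that share $s'$ constraints use $2s-s'$ constraints and at most $(k-1)(2s-s')$ labels between them, so $\mean[Z^2]=O(1)$. By the second moment method, $\prob(H_n\leq an/2)$ is bounded away from $0$. Since $\prob(H_n>an)\geq7/8$, the threshold is not sharp.

Suppose now that every unicyclic instance is satisfiable. Put $u(t)\coloneqq\prob(\Pi_t\notin\SAT)$. With $C$ an independent uniform constraint, we have
\begin{equation}
\label{eq:russo}
u'(t)=\prob(\Pi_t\in\SAT,\ \Pi_t+C\notin\SAT).
\end{equation}
We claim that, for each $\epsilon>0$, the interval $\{t\colon\epsilon<u(t)<1-\epsilon\}$ has length $o(n)$. Granting this, let $m_n$ be the median of $\tau_\infty$. Then $(H_n-m_n)/n\to0$ in probability by~\eqref{eq:transfer}, and $m_n\geq an-o(n)$ by Lemma~\ref{lem:linear}. So the threshold is sharp.

The interval lies in $[0,M]$ by Lemma~\ref{lem:linear}. If the claim fails, the mean value theorem gives a constant $A$ and, for infinitely many $n$, a time $t\leq M$ with
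\[
\epsilon<u(t)<1-\epsilon\quad\text{and}\quad tu'(t)\leq A.
\]
The set $X$ of constraints occurring in $\Pi_t$ contains each element of $\Omega$ independently with probability $p=1-e^{-t/|\Omega|}=O(n^{1-k})$, and $p\,du/dp=(1+o(1))\,tu'(t)$. So Theorem~\ref{thm:bourgain} applies. It gives constants $\delta,L$, on which implicit constants may now depend, and a family $\mathcal B$.

A connected instance with $s$ constraints and more than one cycle has at most $(k-1)s-1$ labels. Thus $X$ contains such an instance with $s\leq L$ with probability $O(1/n)$. Since $X$ contains a member of $\mathcal B$ with probability greater than $\delta$, some $\psi\in\mathcal B$ has only acyclic and unicyclic components. This $\psi$ is satisfiable. Let $B$ be its set of labels and $r\coloneqq|B|$, so that $2\leq r\leq kL$. We have
\[
\prob(\Pi_t\in\SAT,\ \Pi_t+\psi\notin\SAT)>\delta.
\]
On $\mathcal E(B,d)$, the event $\Pi_t+\psi\notin\SAT$ implies $\Pi_t/B\notin\SAT$, by~\eqref{eq:mergeset}. Apply Lemma~\ref{lem:merge} with $f(\eta)=1_{\{\eta_t\in\SAT\}}$, $\theta=0$ and $y=1$. By~\eqref{eq:russo}, $\Gamma(1/d)=tu'(t)/n\leq A/n$. By Markov's inequality, $\mathcal E(B,d)$ fails with probability at most $rkK/d+O(1/n)$. Hence
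\[
\delta\leq\frac{rkK}{d}+O(1/n)+\frac{A_r\,r^dA}{n}.
\]
Fixing $d\geq2k^2KL/\delta$ and letting $n\to\infty$ gives a contradiction. This proves Theorem~\ref{thm:general}.

\subsection{The location for quartets}
By Theorem~\ref{thm:window}, Theorem~\ref{thm:location} follows once we show that $\varphi_m$ is w.h.p.\ satisfiable for $m=\lfloor0.976n\rfloor$ and w.h.p.\ unsatisfiable for $m=\lceil2.43n\rceil$.

Let first $m=\lfloor0.976n\rfloor$. As in~\cite{ACLM}, we use the recursive splitting procedure of Aho, Sagiv, Szymanski and Ullman~\cite{ASSU}, but we choose in advance which side of each quartet to keep together. A random quartet is a uniform pair of disjoint edges. Among $m$ independent uniform pairs of edges, every pair is disjoint with probability bounded away from $0$. So Theorem~\ref{thm:bk} applies, and w.h.p.\ we can write each quartet as $ab|cd$ in such a way that the graph of the selected edges $ab$ has only components of size $o(n)$.

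Put $\delta\coloneqq1/(16e^2)$. The expected number of sets $S$ of size $3\leq s\leq\delta n$ for which at least $s-1$ quartets have three or more labels in $S$ is at most
\[
\sum_s\binom ns\binom m{s-1}\biggl(\frac{4s^3}{n^3}\biggr)^{s-1}\leq\sum_s\frac{en}{s}\biggl(\frac{8e^2s}{n}\biggr)^{s-1}=O(1/n).
\]
We may thus assume that there is no such set.

Split $[n]$ into the components of the selected edges, and call them classes. For a class $S$ with $|S|\geq2$, consider the graph on $S$ formed by the selected edges $ab$ of the quartets that have $a$, $b$ and at least one of $c,d$ in $S$. This graph has at most $|S|-2$ edges, so it is disconnected. Its components become new classes, and we continue until only singletons remain. Take a tree in which every class is the leaf set of a subtree. Given a quartet $ab|cd$, let $S$ be the smallest class containing both $a$ and $b$. These labels were separated when $S$ was split, so $c,d\notin S$. Hence the tree satisfies the quartet.

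Now let $m=\lceil2.43n\rceil$. We refine the first moment argument of~\cite{ACLM} by also allowing splits into three parts. After suppressing its root, any tree on $[n]$ has an internal node whose removal divides the leaves into three parts with proportions $1/2\geq\alpha\geq\beta\geq\gamma$. If $\alpha\geq0.47$, unite the two smaller parts, and otherwise keep all three. Let $(p_i)$ be the proportions of the resulting partition, and put $x\coloneqq1-\sum_ip_i^2$.

If the partition separates $a$ from $b$ and also $c$ from $d$, then both paths pass through the removed node, and $ab|cd$ is violated. For a fixed partition and a random quartet, this has probability $x^2+O(1/n)$. There are $O(n^2)$ possible vectors $(p_i)$, and at most $\exp(-n\sum_ip_i\log p_i)$ partitions for each. It is therefore enough to show that
\[
\Phi\coloneqq-\sum_ip_i\log p_i+2.43\log(1-x^2)
\]
is bounded above by a negative constant. There are three cases.
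\begin{enumerate}
\item If $\alpha\geq0.47$, then $x\geq0.4982$, and $\Phi\leq\log2-0.6932<0$.
\item If $\alpha<0.47$ and $\gamma\geq0.14$, then $\sum_ip_i^2\leq0.47^2+0.39^2+0.14^2$ by convexity. So $x\geq0.6074$, and $\Phi\leq\log3-1.11<0$.
\item If $\alpha<0.47$ and $\gamma<0.14$, then $\gamma\geq0.06$, and
\[
x\geq x(\gamma)\coloneqq1-0.47^2-(0.53-\gamma)^2-\gamma^2=0.4982+1.06\gamma-2\gamma^2\geq0.5546.
\]
Hence
\[
\Phi\leq\Psi(\gamma)\coloneqq-\gamma\log\gamma-(1-\gamma)\log\frac{1-\gamma}{2}+2.43\log\bigl(1-x(\gamma)^2\bigr),
\]
and
\[
\Psi'(\gamma)\leq\log\frac{1-\gamma}{2\gamma}-3.89\,(1.06-4\gamma).
\]
The right-hand side is at most $2.06-2.56$ on $[0.06,0.10]$ and at most $1.51-1.94$ on $[0.10,0.14]$. So $\Psi$ decreases, and $\Phi\leq\Psi(0.06)\leq0.879-0.893<0$.
\end{enumerate}
This proves Theorem~\ref{thm:location}.

\phantomsection
\end{document}
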